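\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\preq}{\preccurlyeq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hst}{H_{\mathrm{states}}}
\newcommand{\Hsp}{H_{\mathrm{span}}}
\newcommand{\Hdp}{H_{\mathrm{depth}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{oprob}[thm]{Open Problem}

\begin{document}
\begin{frontmatter}

\title{Sharp Bounds on the Height of Towers of Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holub, Masopust and Thomazo proved that if two $n$-state NFAs over $m$ letters have no infinite tower, then their towers have height at most $n^m+\dots+n+1$. We prove the bound $v_m(n+7m)^m$, where $v_m\le 2^m/m!$ is the probability that $m$ independent uniform numbers from $[0,1]$ can be packed into two unit bins. It follows that the maximal height is $(\Theta(n/m))^m$, uniformly for $2\le m\le 2n-5$. The new bound only requires that no path visits more than $n$ distinct states. Under this hypothesis, we show that $v_m$ is the exact leading constant for every $m$. The earlier bound only requires that no \emph{simple} path has more than $n$ states. Under that hypothesis, we construct towers of height $(n-O(\sqrt n))^m$ for all $m\ge 2$, so the exact leading constant is one.
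\end{abstract}

\begin{keyword}
Automata \sep alternating towers \sep subsequences \sep piecewise testable languages \sep bin packing
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider a chain of words in the subsequence order whose members are taken in turn from two languages. Such a chain is called a \emph{tower}, and its length is its \emph{height}. Czerwi\'nski, Martens and Masopust~\cite{CMM} proved that two languages can be separated by a piecewise testable language exactly when they have no infinite tower, and that the heights of their towers are then bounded. The largest height is a measure of how hard the separation is. For example, it governs the number of rounds of the separation algorithm in~\cite{HJM}.

Stern~\cite{Stern} gave an exponential bound for a piecewise testable language and its complement. For two NFAs over $m$ letters with no infinite tower, Holub, Masopust and Thomazo~\cite[Theorem~1]{HMT}, continuing~\cite{HJM}, bound the height $r$ of every tower by
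\begin{equation}\label{old}
  r\le \frac{n^{m+1}-1}{n-1}.
\end{equation}
Here $n>1$ bounds the \emph{depth} of the automata, the largest number of states on a simple path. Their examples with $n$ states have height about $(2n/m)^m$. Thus the degree of~\eqref{old} is right for a fixed alphabet, but the two bounds differ by a factor of about $(m/2)^m$.

We determine how the height depends on the alphabet. The natural parameter turns out to be the \emph{span} of an automaton, by which we mean the largest number of distinct states on a path, simple or not. It lies between the depth and the number of states. Let $v_m$ be the probability that $m$ independent uniform numbers from $[0,1]$ can be divided into two groups, each of sum at most one. Then
\begin{equation}\label{vm}
  v_1=v_2=1,\qquad v_3=\frac34,\qquad \frac{2^{m-1}}{m!}\le v_m\le\frac{2^m}{m!}.
\end{equation}

Our main result, Theorem~\ref{upper}, is the bound
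\[
  r\le v_m\,(n+7m)^m
\]
for NFAs of span at most $n$, and hence for NFAs with at most $n$ states. It lowers the leading constant of~\eqref{old} for every $m\ge3$, by a factor that grows like $m!/2^m$.

Theorem~\ref{sharp} shows that the constant $v_m$ is optimal for the span, for every $m$. Theorem~\ref{uniform} shows that the base of the $m$th power is also asymptotically optimal when $m$ grows and $m=o(n)$. For the number of states, Corollary~\ref{states} determines this base up to an absolute constant for all $2\le m\le 2n-5$. Finally, Theorem~\ref{depth} shows that no such improvement is possible in terms of the depth. Table~\ref{overview} collects the results. The exact leading constant for the number of states is not determined here, see Open Problem~\ref{open}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
$n$ bounds the & Height for fixed $m\ge2$ & $m$th root of the height\\\hline\hline
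number of states & at most $(v_m+o(1))\,n^m$ & $\Theta(n/m)$ for $2\le m\le 2n-5$\\
span & $(v_m+o(1))\,n^m$ & $(2e+o(1))\,n/m$ for $m\to\infty$, $m=o(n)$\\
depth & $(1+o(1))\,n^m$ & $(1+o(1))\,n$ for all $m\ge2$
\end{tabular}
\caption{The maximal height for two NFAs over $m$ letters with no infinite tower, as $n\to\infty$. The lower bound in the first row and the upper bound in the last row are from~\cite{HMT}.}
\label{overview}
\end{table}

We use two ideas from~\cite{HMT}. One is the pumping of cycles with a common alphabet, which is related to a factorization of Almeida~\cite{Almeida}. The other is the use of nested counters in lower bounds. A factorial saving similar to ours occurs in a theorem of Masopust and Thomazo~\cite{MT}: simple paths in the minimal DFA of a $k$-piecewise testable language have length at most $\binom{k+m}{m}-1$. That theorem concerns words that grow at one end. The words of a tower may grow anywhere, and we handle this by repeated first-fit coloring of the inserted positions.

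\section{Preliminaries}

We write $v\preq w$ if $v$ is a subsequence of $w$. A \emph{tower} of height $r\le\infty$ between languages $K$ and $L$ is a sequence $w_1\preq w_2\preq\cdots$ of $r$ words that belong alternately to $K$ and to $L$, starting with either language. A common word of $K$ and $L$ gives a constant infinite tower. Towers between automata are towers between the accepted languages.

An NFA may have several initial states and has no $\eps$-transitions. A \emph{cycle over $\Gamma$} is a closed path whose set of letters is exactly $\Gamma$. Depth and span were defined above. The span of a disjoint union of NFAs is the maximum of their spans.

Let $\Hst(n,m)$, $\Hsp(n,m)$ and $\Hdp(n,m)$ be the largest height of a tower between two NFAs over $m$ letters that have no infinite tower and whose number of states, span, or depth, respectively, is at most $n$. Then
\[
  \Hst(n,m)\le\Hsp(n,m)\le\Hdp(n,m).
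\]

A vector of nonnegative reals \emph{fits into} $(c,c')$ if its entries can be divided into two groups with sums at most $c$ and $c'$. The vectors of length $m$ that fit into $(c,c)$ form a set of volume $v_mc^m$, which is closed under decreasing entries.

Let us verify~\eqref{vm}. The values $v_1$ and $v_2$ are clear. Three numbers from $[0,1]$ fail to fit into $(1,1)$ exactly when all their pairwise sums exceed one, which has probability $1/4$. A vector that fits into $(1,1)$ has sum at most two, so $v_m\le 2^m/m!$. For the lower estimate, put each entry in turn into the bin with more room. Let $V_k(a,b)$ be the volume of the vectors of length $k$ on which this rule succeeds for bins of sizes $a$ and $b$. Then $V_0=1$ and $V_{k+1}(a,b)=\int_0^aV_k(x,b)\,dx$ for $a\ge b$. Induction gives $V_k(a,b)=((a+b)^k+|a-b|^k)/(2\cdot k!)$, and $v_m\ge V_m(1,1)=2^{m-1}/m!$.

\section{Upper bound on the height of towers}

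\begin{thm}\label{upper}
Let $\A_0$ and $\A_1$ be NFAs of spans $n_0$ and $n_1$ over an alphabet of $m\ge1$ letters, and let $n=\max(n_0,n_1)$. If there is no infinite tower between them, then the height $r$ of every tower between them satisfies
\[
  r\le v_m\,(n+7m)^m\qquad\text{and}\qquad r\le\binom{n_0+n_1+7m}{m}.
\]
\end{thm}

The proof selects one new position in each word of the tower except the first. It then divides these positions into classes, $m$ times in succession. After the $i$th division, any two positions of a class are separated by more than $i$ distinct letters, so in the end no class has two members. At each division, a class with number $k>0$ accounts for $k$ additional states on one of two paths. The two paths are the two bins.

For the rest of this section, fix automata as in the theorem and a tower $(w_t)_{t=1}^r$. We call the index $t$ a \emph{time}. Let $N=|w_r|$. Choose sets $P_1\subseteq\dots\subseteq P_r=\{1,\dots,N\}$ such that $w_t$ is the subsequence of $w_r$ at the positions of $P_t$. Intervals consist of integers. For an interval $J\subseteq[1,N]$, let $\alpha_t(J)$ be the set of letters of $w_r$ at the positions of $J\cap P_t$. This set grows with both $t$ and $J$.

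Fix an accepting path $\pi_t$ of $w_t$ in the corresponding automaton. For $1\le x\le N+1$, let $\pi_t(x)$ be its state after reading the positions of $P_t$ smaller than $x$. The states it visits over $J=[a,b]$ form the set
\[
  Q_t(J)=\{\pi_t(x)\mid a\le x\le b+1\}.
\]
For $t\ge2$, we say that $J=[a,b]$ is \emph{$t$-cyclic} if, for each $s\in\{t-1,t\}$, there are $a\le x<y\le b+1$ with
\begin{equation}\label{cyc}
  \pi_s(x)=\pi_s(y)\qquad\text{and}\qquad\alpha_s([x,y))=\alpha_t(J).
\end{equation}

\begin{lem}\label{critical}
For every $t\in[2,r]$, some position $c_t\in P_t\setminus P_{t-1}$ belongs to no $t$-cyclic interval.
\end{lem}

\begin{proof}
Let $J_1,\dots,J_k$ be the inclusion-maximal $t$-cyclic intervals, listed from left to right, and suppose that they cover $P_t\setminus P_{t-1}$. Put $\Gamma_i=\alpha_t(J_i)$ and $I_i=J_i\setminus J_{i-1}$, where $J_0=\emptyset$. The intervals $I_i$ are pairwise disjoint and have the same union as the $J_i$.

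Let $s\in\{t-1,t\}$, and let $x,y$ satisfy~\eqref{cyc} for $J_i$. If $[x,y)\subseteq J_{i-1}$, then $\Gamma_i\subseteq\Gamma_{i-1}$, so $J_{i-1}\cup J_i$ is a $t$-cyclic interval, contrary to maximality. Hence $y-1\in I_i$. Thus $Q_s(I_i)$ contains the state $\pi_s(y)$, which lies on a cycle over $\Gamma_i$.

The sets $P_{t-1}$ and $P_t$ agree outside the intervals $I_i$. Therefore $w_{t-1}$ and $w_t$ both belong to a language
\[
  Z=u_0\Gamma_1^*u_1\cdots\Gamma_k^*u_k,
\]
and, while reading the factor from $\Gamma_i^*$, each of the two paths visits a state on a cycle over $\Gamma_i$. By inserting enough copies of these cycles, we can embed any word of $Z$ into a word of $Z\cap L(\A_0)$, and also into a word of $Z\cap L(\A_1)$. This yields an infinite tower, a contradiction.
\end{proof}

Fix such positions $c_2,\dots,c_r$. A \emph{mark} is a triple $(z,t,J)$ consisting of a \emph{position} $z$, a time $t\ge2$, and an interval $J=[a,b]\subseteq[1,N]$, its \emph{window}, such that
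\[
  z,c_t\in J\qquad\text{and}\qquad\alpha_t([a,z])=\alpha_t([z,b]).
\]
The mark \emph{carries} a vector if that vector fits into $(|Q_{t-1}(J)|-1,\ |Q_t(J)|-1)$.

An \emph{$i$-family} is a possibly empty set of marks with pairwise distinct positions and pairwise distinct times that has the following properties.
\begin{itemize}
\item[(F1)] If two of the marks have positions $z<z'$ and $t$ is the larger of their times, then $|\alpha_t([z,z'))|\ge i$.
\item[(F2)] The window of a mark does not contain the position of any mark with a smaller time.
\end{itemize}

\begin{lem}\label{split}
Let $i\ge1$, and let $F$ be an $i$-family all of whose marks carry a vector $\ell$. Then there are $(i+1)$-families $F_k$, indexed by the integers $k\ge-6$, such that $\sum_k|F_k|=|F|$ and all marks of $F_k$ carry the vector $(\ell,\max(k,0))$.
\end{lem}

\begin{proof}
We process the marks of $F$ in the order of their times and maintain a set of positions, the \emph{pool}, which is initially empty. The mark $(y,t,J')$ is processed in \emph{round $t$}. First, $y$ is added to the pool. Then, as long as the pool contains positions $z^-<z<z^+$ such that $\Gamma=\alpha_t([z^-,z^+])$ has at most $i$ letters, we choose such a triple and do the following.
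\begin{enumerate}
\item Remove $z$ from the pool.
\item Create the triple $(z,t,J)$, where $J=[a,b]$ is the largest subinterval of $[1,N]$ that contains $[z^-,z^+]$ and satisfies $\alpha_t(J)=\Gamma$.
\item Color it with the least integer $k\ge-1$ that is not the color of a previously created triple with time $t$ or with position in $[a,b+1]$.
\end{enumerate}
By the stopping rule, the following holds.
\begin{itemize}
\item[$(*)$] At the end of round $t$, every interval $I$ with $|\alpha_t(I)|\le i$ contains at most two elements of the pool.
\end{itemize}

\emph{A round creates at most two triples.}
Call a position \emph{old} if it was in the pool just before round $t$. By $(*)$ for the preceding round and the monotonicity of $\alpha$, an interval $I$ with $|\alpha_t(I)|\le i$ contains at most two old positions. Hence $\{z^-,z,z^+\}$ consists of $y$ and two old positions, and $[z^-,z^+]$ contains no other old position. Let $z_1<z_2<y<z_3<z_4$ be the old positions nearest to $y$, as far as they exist. The only candidates for $(z^-,z,z^+)$ are $(z_1,z_2,y)$, $(z_2,y,z_3)$ and $(y,z_3,z_4)$. Using the second destroys the other two, and using either of those destroys the second.

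\emph{Every created triple $(z,t,J)$ is a mark, and $J'\subseteq J$.}
By (F1),
\begin{equation}\label{both}
  \alpha_t([z^-,z))=\alpha_t([z,z^+))=\Gamma\qquad\text{and}\qquad|\Gamma|=i.
\end{equation}
In particular, $\alpha_t([a,z])=\alpha_t([z,b])$. The interval $J$ contains $y$ and an old position, which lies outside $J'$ by (F2). So $J$ contains the part of $J'$ from $y$ to one of its ends. Since $(y,t,J')$ is a mark, this gives $\alpha_t(J')\subseteq\Gamma$. The maximality of $J$ now implies $J'\subseteq J$, and hence $c_t\in J$.

\emph{A created mark $(z,t,J)$ of color $k$ carries $(\ell,\max(k,0))$.}
Let $x_1<\dots<x_h$ be the positions in $[a,b+1]$ of those marks of $F$ whose time is smaller than $t$. At least two of them are old, so $h\ge2$ and at most $h-2$ of them were removed from the pool in earlier rounds. At most one other mark is created in round $t$. Thus at most $h-1$ colors are forbidden, and $\max(k,0)\le h-2$.

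Each interval $[x_j,x_{j+1})$ lies in $J$. By (F1), it has at least $i$ letters already at time $t-1$. Hence its set of letters is $\Gamma$ at both times $t-1$ and $t$. Since $c_t\in J$, the interval $J$ is not $t$-cyclic. So there is $s\in\{t-1,t\}$ such that
\[
  \pi_s(x)\ne\pi_s(x')\qquad\text{whenever}\qquad a\le x\le x_j<x_{j+1}\le x'\le b+1\ \text{ for some } j.
\]
In particular, $\pi_s(x_1),\dots,\pi_s(x_h)$ are distinct. By (F2), no $x_j$ lies in $J'$. Discard the nearest $x_j$ on each side of $J'$, if there is one. For every remaining $x_j$, the displayed property gives $\pi_s(x_j)\notin Q_s(J')$. Therefore
\[
  |Q_s(J)|\ge|Q_s(J')|+h-2.
\]
For the other index $s'\in\{t-1,t\}$, we have $Q_{s'}(J)\supseteq Q_{s'}(J')$. Since $(y,t,J')$ carries $\ell$, we can add the entry $\max(k,0)$ to the group that belongs to $\pi_s$.

\emph{For $k\ge-1$, the created marks of color $k$ form an $(i+1)$-family $F_k$.}
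Their positions are distinct, because a position leaves the pool at most once. The coloring rule gives distinct times and (F2). To check (F1), let $(z,t,[a,b])\in F_k$, and let $z'$ be the position of an earlier mark of $F_k$. Then $z'\notin[a,b+1]$. If $z'<a$, then $[z',z)$ contains $[z^-,z)$ and $a-1$. If $z'>b+1$, then $[z,z')$ contains $[z,z^+)$ and $b+1$. By~\eqref{both} and the maximality of $[a,b]$, in either case the interval has, at time $t$, all letters of $\Gamma$ and at least one more.

\emph{The remaining marks form five $(i+1)$-families.}
Consider the marks of $F$ whose positions never leave the pool. They carry $(\ell,0)$ and satisfy (F2). Say that two of them \emph{conflict} if they violate (F1) with $i+1$ in place of $i$. Let $(y,t,J')$ be one of them. If it conflicts with three earlier ones at positions $z_1<z_2<z_3<y$, then $[z_1,y)$ contradicts $(*)$. If it conflicts with three earlier ones at positions $y<z_1<z_2<z_3$, then $[y,z_3)$ contradicts $(*)$. So every remaining mark conflicts with at most four earlier ones. Coloring them greedily in the order of time divides them into five classes without conflicts. These are $F_{-6},\dots,F_{-2}$.

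The position of each mark of $F$ occurs in exactly one $F_k$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The marks $(c_t,t,\{c_t\})$, for $2\le t\le r$, form a $1$-family and carry the empty vector. Apply Lemma~\ref{split} to this family, then to all resulting families, and so on, $m$ times. We obtain $(m+1)$-families of total size $r-1$, indexed by the integer vectors $(k_1,\dots,k_m)$ with all $k_i\ge-6$. The marks of such a family carry $(\max(k_1,0),\dots,\max(k_m,0))$.

There are only $m$ letters, so by (F1) each of these families has at most one mark. If it has one, the carried vector fits into $(n_0-1,n_1-1)$, because $\pi_{t-1}$ and $\pi_t$ are paths in different automata.

To each nonempty family assign the unit cube $\prod_i[k_i+6,k_i+7)$. Add the cube of the index $(n,0,\dots,0)$, whose family is empty. These $r$ cubes are disjoint, and all their points fit into $(n+7m,n+7m)$. Comparing volumes gives the first inequality.

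For a nonempty family, the nonnegative integers $k_i+6$ have sum at most $n_0+n_1-2+6m$. Hence $r-1\le\binom{n_0+n_1-2+7m}{m}$, which gives the second inequality.
\end{proof}

For the number of states, the bound meets the known examples up to a constant factor in the base.

\begin{cor}\label{states}
For $2\le m\le2n-5$,
\[
  \left(\frac{2n-4}{m+1}\right)^m\le\Hst(n,m)\le\left(\frac{2e\,(n+7m)}{m}\right)^m.
\]
In particular, $\Hst(n,m)^{1/m}=\Theta(n/m)$ uniformly in this range.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{upper}, since $v_m\le2^m/m!\le(2e/m)^m$.

By~\cite[Theorem~5]{HMT}, for $p\ge1$, $q\ge0$ and positive integers $d_1,\dots,d_p,e_0,\dots,e_q$ with $e_0$ odd, there are NFAs with $\sum d_i+2$ and $\sum e_i+1$ states over $p+q+1$ letters that have no infinite tower and have a tower of height $\prod(d_i+1)\prod(e_i+1)+2$. Take $p=\lceil m/2\rceil$, $q=\lfloor m/2\rfloor-1$ and $d=\lfloor(2n-4)/(m+1)\rfloor\ge1$. Let $e_0$ be the odd element of $\{d,d+1\}$, and let all other parameters equal $d$. Both automata have at most $n$ states, and the height exceeds $(d+1)^m$.
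\end{proof}

For example, if $m=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$, then the maximal height is $n^{(1-\gamma+o(1))m}$, whereas~\eqref{old} gives about $n^m$.

\section{Lower bounds on the height of towers}

All constructions of this section use nested counters in the manner of~\cite{HMT}. Let $\Sigma_i=\{a_1,\dots,a_i\}$ and $\Sigma_0=\emptyset$. Every word over $\Sigma_m$ belongs to exactly one of the languages
\[
  E(j)=(\Sigma_{m-1}^*a_m)^{j_m}\cdots(\Sigma_1^*a_2)^{j_2}a_1^{j_1},
\]
where $j=(j_m,\dots,j_1)$ is a vector of nonnegative integers. We call $j$ the \emph{profile} of the word. The entry $j_i$ is the number of occurrences of $a_i$ in the longest suffix over $\Sigma_i$. Profiles are ordered lexicographically, with $j_m$ the most significant entry.

Given a bound $D$ on the entries, put $U_0=\eps$, $U_i=(U_{i-1}a_i)^{D+1}$, and
\[
  u(j)=(U_{m-1}a_m)^{j_m}\cdots(U_0a_1)^{j_1}\in E(j).
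\]

\begin{lem}\label{profile}
\begin{enumerate}
\item[(a)] If $j\le j'$ are profiles with entries at most $D$, then $u(j)\preq u(j')$.
\item[(b)] If $v\preq w$, then the profile of $v$ is at most the profile of $w$.
\item[(c)] Let $K,L\subseteq\Sigma_m^*$. Suppose that $j_1$ is even on $K$ and odd on $L$, and that every entry of the profile is bounded on $K$ or bounded on $L$. Then there is no infinite tower between $K$ and $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By induction on $i$, we have $(U_{i-1}a_i)^{j_i}\cdots(U_0a_1)^{j_1}\preq U_i$. Let $i$ be the largest index at which $j$ and $j'$ differ. The part of $u(j)$ with indices smaller than $i$ embeds into an additional copy of $U_{i-1}a_i$ in $u(j')$.

(b) The word $w$ has at least as many letters $a_m$ as $v$. If the numbers are equal, every embedding matches these letters in order, so it also embeds the longest suffixes over $\Sigma_{m-1}$. Now use induction on $m$.

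(c) Suppose that, along an infinite tower, the entries with indices larger than $i$ are eventually constant. By (b), the entry $j_i$ is eventually nondecreasing. It is bounded on every second word, so it is eventually constant. By downward induction, $j_1$ is eventually constant, which contradicts the parity assumption.
\end{proof}

\subsection{Lower bounds in terms of the span}

For $S\subseteq\{1,\dots,m\}$, write $j(S)=\sum_{i\in S}j_i$, and let $\bar S$ be the complement of $S$. Let $E_S(j)$ be the language of words whose profile $j'$ satisfies $j'_i=j_i$ for $i\in S$ and $j'_1\equiv j_1\pmod 2$.

This language has an NFA with at most $j(S)+m+1$ states. Indeed, for $i\in S$, each of the $j_i$ factors $\Sigma_{i-1}^*a_i$ takes one state with self-loops. For $i\notin S$ with $i\ge2$, the factor $(\Sigma_{i-1}^*a_i)^*=\{\eps\}\cup\Sigma_i^*a_i$ takes one state, which may be skipped. The automaton ends with a single accepting state if $1\in S$, and with a two-state cycle under $a_1$ otherwise.

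We first let the two automata divide the entries between them in a fixed way.

\begin{thm}\label{uniform}
For $m\ge1$ and $n\ge m+2$,
\[
  \frac{2^m}{(m+1)!}\,(n-m-2)^m\le\Hsp(n,m)\le\frac{2^m}{m!}\,(n+7m)^m.
\]
In particular, $\Hsp(n,m)^{1/m}=(2e+o(1))\,n/m$ if $m\to\infty$ and $m=o(n)$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{upper}. Let $d=n-m-2$ and $k=\lfloor m/2\rfloor$, and fix a set $S$ of size $k$. The number of profiles with $j(S)\le d$ and $j(\bar S)\le d$ is
\[
  \binom{d+k}{k}\binom{d+m-k}{m-k}\ge\binom mk\frac{d^m}{m!}\ge\frac{(2d)^m}{(m+1)!}.
\]
For each of them with $j_1$ even, add also $(j_m,\dots,j_2,j_1+1)$, and call the resulting set $T$. The parity of $j_1$ alternates along $T$ in lexicographic order.

Let $K$ be the union of the languages $E_S(j)$ over $j\in T$ with $j_1$ even, and let $L$ be the union of the languages $E_{\bar S}(j)$ over $j\in T$ with $j_1$ odd. Each term has an NFA with at most $(d+1)+m+1=n$ states, so $K$ and $L$ have NFAs of span at most $n$. By Lemma~\ref{profile}, the words $u(j)$, $j\in T$, form a tower, and there is no infinite tower. The last claim follows from Stirling's formula.
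\end{proof}

To reach the constant $v_m$, the set $S$ must depend on the profile. Neither automaton knows the whole profile, yet they have to agree on $S$. We therefore record $S$ in a separate counter that both automata read exactly. This takes only $o(n)$ states, because $S$ needs to change only rarely.

\begin{thm}\label{sharp}
For every fixed $m\ge1$, we have $\Hsp(n,m)=(v_m+o(1))\,n^m$ as $n\to\infty$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{upper}, and Theorem~\ref{uniform} covers $m=1$. Let $m\ge2$ and $g=\lceil\sqrt n\,\rceil$. Define the \emph{phase} of a profile $j$ as
\[
  \varphi(j)=(j_m,\dots,j_3,\lfloor j_2/g\rfloor).
\]
The map $\varphi$ is nondecreasing in the lexicographic order. Profiles with entries at most $n$ have at most $(n+1)^{m-2}(g+1)=o(n^{m-1})$ phases. Hence, for some $h=o(n)$, there is a strictly increasing map $\kappa$ from these phases to $\{0,\dots,h\}^{m-1}$. We view its values as profiles over $\Sigma_{m-1}$. Put
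\[
  d=n-(m-1)h-g-m-2=n-o(n),
\]
and let $n$ be large enough that $d>0$.

Let $T_0$ be the set of profiles that fit into $(d,d)$. Rounding down maps every real vector that fits into $(d,d)$ to an element of $T_0$, so $|T_0|\ge v_md^m$. For each phase $\psi\in\varphi(T_0)$, choose a profile $j^\psi\in T_0$ of this phase whose entry $j_1^\psi$ is largest. Choose also a set $S_\psi$ with $j^\psi(S_\psi)\le d$ and $j^\psi(\bar S_\psi)\le d$. By symmetry, we may assume that $m\in S_\psi$.

Let $T$ consist of all profiles $j$ such that $\psi=\varphi(j)$ belongs to $\varphi(T_0)$ and $\lfloor j_1/2\rfloor\le\lfloor j_1^\psi/2\rfloor$. Then $T\supseteq T_0$, and the parity of $j_1$ alternates along $T$. A profile $j\in T$ of phase $\psi$ satisfies $j_1\le j_1^\psi+1$ and $j_2\le j_2^\psi+g-1$, and agrees with $j^\psi$ elsewhere. So $j(S_\psi)$ and $j(\bar S_\psi)$ are at most $d+g$. Writing $\psi$ for $\varphi(j)$, define
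\[
  K=\bigcup_{j\in T,\ j_1\text{ even}}E(\kappa(\psi))\,a_m\,E_{S_\psi}(j),
  \qquad
  L=\bigcup_{j\in T,\ j_1\text{ odd}}E(\kappa(\psi))\,a_m\,E_{\bar S_\psi}(j).
\]
Each term has an NFA with at most $((m-1)h+1)+(d+g+m+1)=n$ states, so $K$ and $L$ have NFAs of span at most $n$. By Lemma~\ref{profile}(a), the words $u(\kappa(\varphi(j)))\,a_m\,u(j)$, for $j\in T$, form a tower of height $|T|\ge(v_m-o(1))\,n^m$.

Suppose that there is an infinite tower. Since $m\in S_\psi$ for all $\psi$, the number of letters $a_m$ is bounded on $K$, and hence eventually constant along the tower. From then on, the prefixes before the first $a_m$ form a chain under $\preq$, and so do the suffixes after it. The profiles of the prefixes lie in a finite set, so by Lemma~\ref{profile}(b) they are eventually equal to $\kappa(\psi)$ for a single phase $\psi$. The suffixes then form an infinite tower between a finite union of languages $E_{S_\psi}(j)$ with $j_1$ even and a finite union of languages $E_{\bar S_\psi}(j)$ with $j_1$ odd. This contradicts Lemma~\ref{profile}(c).
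\end{proof}

\subsection{Lower bounds in terms of the depth}

The factorial in Theorem~\ref{upper} arises because all counters of one automaton share the states of a path. We now attach the counters to a common state in such a way that no \emph{simple} path runs through a large part of two of them.

\begin{thm}\label{depth}
For every $m\ge2$ and every even $s\ge2$, there are two NFAs of depth at most $s^2+4s$ over $m$ letters with a tower of height $(s^2-s)^m$ and no infinite tower.
\end{thm}

\begin{proof}
Each of the automata $\B_0$ and $\B_1$ has a distinguished state $o$, its \emph{hub}. For $1\le i\le m$, we add the following to $\B_{i\bmod2}$, writing $p_{i,0}=o$.
\begin{itemize}
\item For $1\le l\le s^2$, there is a state $p_{i,l}$ with self-loops under $\Sigma_{i-1}$ and an $a_i$-transition to $p_{i,l-1}$.
\item If $i<m$, then for $0\le k<s$ there is a state $z_{i,k}$ with self-loops under $\Sigma_{i+1}$. It is entered by an $a_1$-transition from $p_{i,ks}$. It has $a_{i+1}$-transitions to the states $p_{i,l}$ with $ks<l\le(k+1)s$, where for $i=1$ only even $l$ are allowed.
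\end{itemize}
The initial states of $\B_{m\bmod2}$ are the states $p_{m,l}$ with $l\ge1$. The initial state of the other automaton is its hub. The accepting state of $\B_1$ is its hub. The accepting state of $\B_0$ is an additional state $f$, with $a_1$-transitions from $o$ to $f$ and back.

\emph{The tower.}
Let $j\in\{s+1,\dots,s^2\}^m$ and $D=s^2$. For $1\le i<m$, the word $U_i$ begins with $a_1$. So $U_ia_{i+1}$ leads from $p_{i,ks}$ through $z_{i,k}$ to each allowed $p_{i,l}$ with $ks<l\le(k+1)s$. Since $j_{i+1}\ge s$ and surplus copies can be read in $z_{i,0}$, the word $(U_ia_{i+1})^{j_{i+1}}$ leads from $o$ to $p_{i,j_i}$, provided that $i>1$ or $j_1$ is even. Moreover, for every $i$, the word $(U_{i-1}a_i)^{j_i}$ leads from $p_{i,j_i}$ to $o$.

Concatenating these paths shows that $\B_1$ accepts $u(j)$ if $j_1$ is even, and that $\B_0$ accepts $u(j)$ if $j_1$ is odd. As $j_1$ takes an even number of consecutive values, its parity alternates in lexicographic order. By Lemma~\ref{profile}(a), we obtain a tower of height $(s^2-s)^m$.

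\emph{There is no infinite tower.}
Consider a path over $\Sigma_i$ in $\B_{i\bmod2}$ that ends in the accepting state. The states $p_{i',l}$ with $i'>i$ and $l\ge1$, together with the states $z_{i',k}$ with $i'\ge i$, form a set that is closed under $\Sigma_i$ and has no accepting state. The path therefore avoids them. Among the remaining states, the only $a_i$-transitions are those from $p_{i,l}$ to $p_{i,l-1}$, and none of them lies on a cycle. So the entry $j_i$ of the profile is at most $s^2$ on $L(\B_{i\bmod2})$.

The longest suffix over $\{a_1\}$ of an accepted word is read from a state that is initial or is entered by another letter. In $\B_1$, the only such states from which a power of $a_1$ is accepted are the $p_{1,l}$ with $l$ even, and the accepted power is $a_1^l$. In $\B_0$, the only such state is $o$. Thus $j_1$ is even on $L(\B_1)$ and odd on $L(\B_0)$, and Lemma~\ref{profile}(c) applies.

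\emph{The depth.}
Deleting the hub leaves components with at most $s^2+s$ states. This bounds a simple path that avoids the hub, and also the part of a simple path before the hub. After the hub, a simple path can only visit $f$, or follow a sequence
\[
  z_{i,0},\ p_{i,s},\ z_{i,1},\ p_{i,2s},\ \dots,\ p_{i,ks},\ z_{i,k}
\]
and then some of the states $p_{i,l}$ with $ks<l\le(k+1)s$. It cannot descend further, because it has already visited $p_{i,ks}$. This part has at most $(2s-1)+s$ states. The depth is therefore at most $(s^2+s)+1+(3s-1)=s^2+4s$.
\end{proof}

\begin{cor}
For all $m\ge2$ and $n\ge81$,
\[
  (n-9\sqrt n)^m\le\Hdp(n,m)\le\frac{n}{n-1}\,n^m.
\]
In particular, $\Hdp(n,m)=(1+o(1))\,n^m$ if $m=o(\sqrt n)$.
\end{cor}

\begin{proof}
The upper bound follows from~\eqref{old}. The largest even $s$ with $s^2+4s\le n$ satisfies $s\ge\sqrt n-4$, so $s^2-s\ge n-9\sqrt n$. Apply Theorem~\ref{depth}.
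\end{proof}

\section{Conclusion}

For a fixed alphabet of $m\ge2$ letters, the maximal height of towers is asymptotic to $v_mn^m$ for NFAs of span $n$, and to $n^m$ for NFAs of depth $n$. The two agree for two letters and differ for all larger alphabets. This explains most of the gap between the bounds of~\cite{HMT}: the upper bound there is asymptotically exact for the depth, while the examples there are optimal for the number of states up to a constant factor in the base.

Our constructions for the span are unions of many small automata, so they do not show that $v_m$ is optimal for the number of states. For three letters, for instance, $\Hst(n,3)/n^3$ lies asymptotically between $1/4$, by~\cite[Theorem~5]{HMT}, and $3/4$, by Theorem~\ref{upper}.

\begin{oprob}\label{open}
For fixed $m\ge3$, does $\Hst(n,m)/n^m$ converge, and if so, to what limit?
\end{oprob}

\end{document}
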